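\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Regularity of limit shapes]{A short proof of the De Silva--Savin regularity theorem for limit shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Silva and Savin showed that planar minimizers of $\int F(\nabla u)\,dx$ with gradient constrained to a convex polygon are $C^1$ except on certain segments that reach the boundary. We give a short, self-contained proof. It uses one well chosen circle and one quadratic barrier, and needs no localization or flatness theorems.
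\end{abstract}
\maketitle

\section{Introduction}

Minimizers of the functional
$$I(u)=\int_\Omega F(\nabla u)\,dx,\qquad \Omega\subset\R^2,$$
are smooth when $F$ is smooth and uniformly elliptic, a result which goes back to Morrey \cite{M}. The theory of random surfaces leads to much more degenerate integrands. By the work of Cohn, Kenyon and Propp \cite{CKP} and of Kenyon, Okounkov and Sheffield \cite{KOS}, the limit shape of a dimer model minimizes such a functional under the constraint that $\nabla u$ lies in a polygon. Ellipticity is lost on the boundary of the polygon and at finitely many interior points.

De Silva and Savin \cite{DS} treated this problem in the following generality. Let $N$ be an open convex polygon with vertices $p_1,\dots,p_n$, $p_{n+1}=p_1$, and let $\Q\subset N$ be finite. The function $F:\overline N\to\R$ is bounded and convex, with
$$F\in C^2(N\setminus\Q),\qquad D^2F>0\ \text{ in }N\setminus\Q .$$
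Let $\Omega$ be a bounded Lipschitz domain and $\varphi:\p\Omega\to\R$. A Lipschitz function $v$ on $\overline\Omega$ is \emph{admissible} if $v=\varphi$ on $\p\Omega$ and $\nabla v\in\overline N$ a.e. The infimum $\underline\varphi$ and the supremum $\overline\varphi$ of the admissible functions are called the obstacles.

We evaluate $\nabla u$ only at points of differentiability, and call it continuous at $x_0$ if $\diam\nabla u(B_r(x_0))\to0$ as $r\to0$. This implies that $u$ is differentiable at $x_0$. The main theorem of \cite{DS} (Theorem 1.3 there) is the following.

\begin{thm}\label{main}
Let $u$ minimize $I$ among admissible functions, and suppose that $\nabla u$ is not continuous at $x_0\in\Omega$. Then there are a side $[p_i,p_{i+1}]$ of $N$ and a segment $[x_0,y]\subset\overline\Omega$ perpendicular to it, with $y\in\p\Omega$, such that
\begin{equation}\label{segment}
u(x)=u(x_0)+p_i\cdot(x-x_0)\quad\text{on }[x_0,y].
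\end{equation}
Consequently $u$ is $C^1$ in $\{\underline\varphi<u<\overline\varphi\}$.
\end{thm}

The proof in \cite{DS} starts from smooth approximations $u_m$ and an interior Lipschitz estimate for them. It then develops an iterative localization theorem, which applies once $\nabla u_m$ omits a ball, two flatness theorems based on it, and a description of certain level sets of $u$ by convex and concave graphs. The localization method is explained in \cite{Mo}, and the theory without constraint has been extended by Lacombe and Lamy \cite{LL}, Lacombe \cite{L}, and Lamy and Tione \cite{LT}. We are not aware of a second proof of Theorem \ref{main}.

Our proof has two steps. First, $\det D^2u_m$ has a sign and a double divergence structure, so it is locally bounded in $L^1$ whatever the integrand is. At a point of discontinuity, one application of the Courant--Lebesgue lemma then shows that the gradients $\nabla u_m$ accumulate on a whole interval of a side of $N$. Second, if \eqref{segment} fails for this side, then \emph{almost every} slope on it is excluded as a limit. Indeed, the level set of $u-p\cdot x$ through $x_0$ contains, for typical $p$, points where this function has a nonzero gradient, and at such points a quadratic barrier suffices.

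Several ingredients are borrowed. From \cite{DS} we take the plan of studying the slopes of $u_m$ near a side, the use of translations for uniqueness, and the comparison with a monotone barrier across a thin component of a sublevel set. Arguments with such components appear earlier in Savin's work \cite{S} on infinity harmonic functions. The identity for $\det D^2u$ is classical. The resulting measure was exploited by Koch, Zhang and Zhou \cite{KZZ} for infinity harmonic functions and in \cite{LT} for monotone equations. The same identity for the field $\nabla F(\nabla u)$, which requires $\nabla F$ to be bounded, is \cite[Proposition 3.3]{DS}. Our contribution is to see that the determinant bound and the choice of a typical slope make the Lipschitz estimate, the localization and flatness theorems, and the analysis of level sets unnecessary.

The first step also gives quick proofs of the other continuity results of \cite{DS}. They are not used for Theorem \ref{main}. The next statement is \cite[Theorem 4.1]{DS}, whose proof is only sketched there when $N$ is a triangle.

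\begin{thm}\label{second}
If $u$ and $x_0$ are as in Theorem \ref{main}, then $\dist(\nabla u(x),\p N)\to0$ as $x\to x_0$, $x\ne x_0$. Hence $H(\nabla u)$ has a continuous representative in $\Omega$ whenever $H$ is continuous on $\overline N$ and constant on $\p N$.
\end{thm}

The last statement concerns the problem without constraint. It contains the a priori estimates \cite[Theorems 1.1 and 1.2]{DS}, which were first combined in \cite{LL}. We write $\mathcal B_r$ for balls in the space of gradients.

\begin{thm}\label{third}
Let $F\in C^\infty(\R^2)$ satisfy
$$F(q)-F(p)-\nabla F(p)\cdot(q-p)\ge\omega(|q-p|)>0\quad\text{for }q\neq p.$$
Let $O_k\subset\{D^2F>k^{-1}\mathrm{Id}\}$ and $V_k\subset\{D^2F<k\,\mathrm{Id}\}$ be increasing sequences of open sets which together cover all but finitely many points of $\overline{\mathcal B}_M$. If $u$ is a smooth minimizer in $B_1$ with $|\nabla u|\le M$, then $\nabla u$ has a modulus of continuity in $B_{1/2}$ that depends only on these sets, $M$, $\|\nabla F\|_{L^\infty(\mathcal B_M)}$ and $\omega$. It does not depend on $\omega$ if the $V_k$ are empty.
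\end{thm}

Section 2 collects three elementary facts and Section 3 constructs the approximations. Theorem \ref{main} is proved in Section 4, and Theorems \ref{second} and \ref{third} in Sections 5 and 6.

\section{Preliminaries in two dimensions}

Suppose that $\tr(AD^2v)=0$, where $A$ is symmetric with eigenvalues $a,b>0$. In an eigenbasis of $A$ this reads $av_{11}+bv_{22}=0$, so $v_{11}^2+v_{22}^2=-(a/b+b/a)v_{11}v_{22}$. Therefore
\begin{equation}\label{qr}
|D^2v|^2\le-\Big(\frac ab+\frac ba\Big)\det D^2v .
\end{equation}

\begin{lem}\label{det}
If $v$ is smooth and $\det D^2v\le0$ in $B_{2r}$, then
$$\int_{B_r}|\det D^2v|\,dx\le\frac C{r^2}\int_{B_{2r}}|\nabla v|^2dx$$
with $C$ universal.
\end{lem}

\begin{proof}
Multiply the identity
$$-2\det D^2v=(v_1^2)_{22}-2(v_1v_2)_{12}+(v_2^2)_{11}$$
by a cutoff function and integrate by parts twice.
\end{proof}

\begin{lem}[Courant--Lebesgue]\label{CL}
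Let $g\ge0$ be a Borel function in $L^2(B_r)$ and let $0<\delta<r$. For some $\rho\in(\delta,r)$,
$$\Big(\int_{\p B_\rho}g\,ds\Big)^2\le\frac{2\pi}{\log(r/\delta)}\int_{B_r}g^2dx .$$
\end{lem}

\begin{proof}
Integrate $\rho^{-1}(\int_{\p B_\rho}g)^2\le2\pi\int_{\p B_\rho}g^2$ over $\rho\in(\delta,r)$.
\end{proof}

The third fact is also classical; compare \cite[Theorem 5.3]{DS}.

\begin{lem}\label{comp}
Let $v$ be a smooth solution of $\tr(A(x)D^2v)=0$ near a closed rectangle $R$, with $A$ continuous and positive definite. Suppose that $v=0$, $\nabla v=0$ and $D^2v\ne0$ at an interior point $y$. Then $y$ is in the closure of two distinct components of $\{v<0\}\cap R$, and both meet $\p R$.
\end{lem}

\begin{proof}
By \eqref{qr} there are orthogonal directions $e,e'$ such that $v(y+te)<0<v(y+te')$ for small $t\ne0$. If the two negative half-segments were in the same component, we could close them up to a simple polygon in $R$ on which $v\le0$. By the maximum principle $v\le 0$ inside this polygon. This is impossible, because the inside contains points $y+te'$ with $t\ne0$ arbitrarily small. Every component meets $\p R$ by the minimum principle.
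\end{proof}

\section{The approximation}

Until the end of Section 5, $u$ is a minimizer as in Theorem \ref{main}. The hypotheses imply that $F$ is strictly convex in $N$.

\subsection{Two remarks on the minimizer.}

\begin{lem}\label{unique}
There is no other minimizer.
\end{lem}

\begin{proof}
Let $v$ be another one, with, say, $c=\max(u-v)>0$. Let $y$ be a point of the compact set $\{u-v=c\}\subset\Omega$ with $|y|$ maximal. Extend $u$ to a Lipschitz function on $\R^2$, and set
$$f_h=\big(u(\cdot+h)-v-c/2\big)^+\ \text{ in }\Omega,\qquad f_h=0\ \text{ outside }\Omega .$$
For small $\rho$ and $|h|<\rho$, the functions $f_h$ and $f_h(\cdot-h)$ have compact support in $\Omega$ and are positive in $B_\rho(y)$. Then $v^h=v+f_h$ and $u^h=u-f_h(\cdot-h)$ are obtained by exchanging translated pieces of the two graphs. They are admissible and $I(u^h)+I(v^h)=I(u)+I(v)$, so both are minimizers.

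The average $w$ of $(u^h+v^h)/2$ over $|h|<\rho$ is admissible and cannot have smaller energy. Hence Jensen's inequality for this average is an equality at a.e.\ point $x$. Fix such an $x\in B_\rho(y)$. There, $\nabla w(x)$ is the mean of all the values of $\nabla u$ and $\nabla v$ on $B_\rho(x)$. If this mean lies in $N$, strict convexity forces almost all these values to coincide. If it lies on a side of $N$, almost all of them lie on that side. In both cases $u-v$ is constant on a segment centered at $y$, contrary to the choice of $y$.
\end{proof}

The next lemma is needed only if $F$ is discontinuous on $\p N$. Let $F_*\le F$ be the lower semicontinuous envelope of $F$. It is bounded, convex, and equal to $F$ in $N$.

\begin{lem}\label{lsc}
$u$ is also a minimizer for the integrand $F_*$.
\end{lem}

\begin{proof}
Let $v$ be admissible and $D=\{u\ne v\}$. Fix $q\in N$ and an enumeration $c_1,c_2,\dots$ of the rationals. Let $z_j$ be the median of $u$, $v$ and $q\cdot x+c_j$. Then $z=\sum2^{-j}z_j$ is admissible, equals $u$ outside $D$, and has $\nabla z\in N$ a.e.\ in $D$. The same is true of $v^t=(1-t)v+tz$ for $0<t<1$. Thus
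$$\int_DF_*(\nabla u)\le\int_DF(\nabla u)\le\int_DF(\nabla v^t)=\int_DF_*(\nabla v^t)\le\int_DF_*(\nabla v)+Ct .$$
Let $t\to0$, and recall that $\nabla u=\nabla v$ a.e.\ outside $D$.
\end{proof}

We may therefore assume that $F$ is lower semicontinuous, and also that $F\ge0$.

\subsection{Smooth solutions.}
We use one result from regularity theory: if an integrand is smooth on $\R^2$ and its Hessian lies between two positive multiples of the identity, then its $H^1$ minimizers are smooth in the interior (see \cite{G}). For $\eps>0$ put
$$E_\eps=\{p\in\R^2:\ \dist(p,\p N\cup\Q)\ge\eps\}.$$
This set includes points outside $N$.

\begin{prop}\label{approx}
There are $F_m\in C^\infty(\R^2)$ with $D^2F_m>0$, and solutions $u_m\in C^\infty(\Omega)$ of
\begin{equation}\label{EL}
\operatorname{div}\big(\nabla F_m(\nabla u_m)\big)=\tr\big(D^2F_m(\nabla u_m)D^2u_m\big)=0,
\end{equation}
with the following properties.
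\begin{enumerate}
\item[(a)] $D^2F_m\to D^2F$ locally uniformly in $N\setminus\Q$.
\item[(b)] On each $E_\eps$, the ratio of the eigenvalues of $D^2F_m$ is bounded uniformly for large $m$.
\item[(c)] $u_m$ is bounded in $H^1(\Omega)$, and $u_m\to u$ locally uniformly.
\item[(d)] If $u$ is differentiable at $y$, there are $y_m\to y$ with $\nabla u_m(y_m)\to\nabla u(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
The functions $G_m(p)=\inf_{q\in\overline N}(F(q)+m|p-q|)$ are nonnegative, convex and $m$-Lipschitz. They increase to $F$ on $\overline N$, and on each compact subset of $N$ they equal $F$ for large $m$. The standard mollification $\widetilde G_m$ of $G_m$ at scale $m^{-2}$ satisfies
$$G_m\le\widetilde G_m\le G_m+1/m,\qquad 0\le D^2\widetilde G_m\le Cm^3\,\mathrm{Id}.$$
Let $\beta$ be the smooth function with $\beta(s)=0$ for $s\le0$ and $\beta''(s)=\exp(-1/s)$ for $s>0$. Define
$$\Psi(p)=\int_{S^1}\beta\big(\min_{q\in\overline N}e\cdot(p-q)\big)\,de .$$
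Then $\Psi$ is smooth and convex, vanishes exactly on $\overline N$, and has the bounded Hessian $\int\beta''\,e\otimes e\,de$. If $\dist(p,N)\ge\eps$, the argument of $\beta$ is at least $\frac12\dist(p,N)$ on an arc whose length is bounded below in terms of $\eps$ and $N$. Hence $D^2\Psi(p)\ge c_\eps\mathrm{Id}$ for such $p$, and $\Psi\ge c|p|^2-C$ on $\R^2$. It follows that
$$F_m=\widetilde G_m+|p|^2/m+m^4\Psi$$
satisfies (a) and (b). Its minimizer $u_m$ in $u+H^1_0(\Omega)$ is smooth and solves \eqref{EL}.

Comparing with $u$, we find for $k\le m$
$$\int_\Omega\big(G_k(\nabla u_m)+m^4\Psi(\nabla u_m)\big)dx\le\int_\Omega F_m(\nabla u)\,dx\le I(u)+C/m .$$
So $u_m$ is bounded in $H^1$. By lower semicontinuity, any weak limit $v\in u+H^1_0(\Omega)$ has $\int\Psi(\nabla v)=0$ and $\int G_k(\nabla v)\le I(u)$ for all $k$. Thus $v$ is admissible and $I(v)\le I(u)$, and $v=u$ by Lemma \ref{unique}. Lemma \ref{CL} with $g=|\nabla u_m|$, together with the maximum principle, shows that the $u_m$ are locally equicontinuous. This proves (c).

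For (d), let $l$ be the tangent plane of $u$ at $y$. Given $\eps>0$, choose $\rho<\eps$ with $|u-l|\le\eps\rho/2$ in $\overline B_\rho(y)\subset\Omega$. For large $m$, the minimum of $u_m-l+\eps|x-y|^2/\rho$ in this ball is attained in the interior. At that point $|\nabla u_m-\nabla u(y)|\le2\eps$.
\end{proof}

Differentiating \eqref{EL} shows that each directional derivative of $u_m$ satisfies the maximum principle. Hence
\begin{equation}\label{diam}
\diam\nabla u_m(B)\le\diam\nabla u_m(\p B)\quad\text{for every ball }B\Subset\Omega .
\end{equation}
Moreover, by \eqref{qr}, Lemma \ref{det} and (c),
\begin{equation}\label{mass}
\det D^2u_m\le0,\qquad \det D^2u_m\ \text{ is bounded in }L^1_{loc}(\Omega).
\end{equation}

\section{The proof of Theorem \ref{main}}

\subsection{Statement of the two steps.}
We take $x_0=0$. The first proposition finds gradients of $u_m$ near $\p N$, and the second one excludes them.

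\begin{prop}\label{circle}
Assume that $\diam\nabla u(B_r)>d>0$ for all small $r$. For every small $\eps>0$ there is $\delta>0$ with the following property. For all large $m$ there is a radius $\rho\in(\delta,\eps)$ such that the curve $\nabla u_m(\p B_\rho)$ has diameter at least $d$ and lies within distance $2\eps$ of $\p N$.
\end{prop}

We call $p$ a \emph{limit slope} if, along some subsequence, there are points $y_m\to0$ with
$$\nabla u_m(y_m)\to p,\qquad D^2u_m(y_m)\ne0 .$$

\begin{prop}\label{side}
Let $S=[p_i,p_{i+1}]$ be a side of $N$ for which there is no segment $[0,y]$ as in Theorem \ref{main}. Then the limit slopes in $S$ form a set of length zero.
\end{prop}

\subsection{The proof of Proposition \ref{circle}.}
Take $\eps<d/4$ so small that $B_\eps\Subset\Omega$ and that the closed $2\eps$-neighborhoods of $\p N$ and of the points of $\Q$ are pairwise disjoint. Let $g=|D^2u_m|$ where $\nabla u_m\in E_\eps$, and $g=0$ elsewhere. By \eqref{qr}, (b) and \eqref{mass}, $g$ is bounded in $L^2(B_\eps)$ for large $m$. Lemma \ref{CL} gives $\delta>0$, independent of $m$, and $\rho\in(\delta,\eps)$ with
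$$\int_{\p B_\rho}g\,ds\le\eps .$$
Thus the curve $\Gamma=\nabla u_m(\p B_\rho)$ travels a length at most $\eps$ in $E_\eps$. On the other hand, (d) and \eqref{diam} give $\diam\Gamma\ge\diam\nabla u_m(B_\delta)\ge d$ for large $m$. So $\Gamma$ is not contained in $E_\eps$, and therefore all its points are within $2\eps$ of $\p N\cup\Q$. Since $\Gamma$ is connected and $\diam\Gamma>4\eps$, it lies within $2\eps$ of $\p N$. \qed

\subsection{The proof of Proposition \ref{side}.}
After a rotation and the subtraction of an affine function from $u$ and $u_m$, we have
$$u(0)=0,\qquad S\subset\R e_1,\qquad N\subset\{p\cdot e_2>0\}.$$
Then $u$ is nondecreasing in the vertical direction $e_2$.

\medskip

\emph{Step 1: a typical slope.} By hypothesis, $u$ becomes positive on the vertical ray going up from $0$, and negative on the ray going down, before these rays reach $\p\Omega$. Hence there is a thin rectangle $R=[-2s,2s]\times[-a,b]\subset\Omega$, with $s,a,b>0$, such that for all $p\in S$ the function $u-p\cdot x$ is positive on the top of $R$ and negative on the bottom. By the theorems of Rademacher and Fubini, we can choose $s$ so that $u$ is differentiable at almost every point of the two segments $R\cap\{x_1=\pm s\}$.

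For each $p=te_1\in S$, the function $u(\pm s,\cdot)$ takes the value $\pm ts$ in $(-a,b)$. A Lipschitz function of one variable maps null sets to null sets, and also maps the set where its derivative vanishes to a null set. So for almost every $p\in S$, \emph{each} of the two segments contains a point $x^*$ interior to $R$ such that
\begin{equation}\label{good}
u(x^*)=p\cdot x^*,\qquad u\text{ is differentiable at }x^*,\qquad \p_2u(x^*)>0 .
\end{equation}
Fix such a $p$, not an endpoint of $S$, and suppose that it is a limit slope. We will reach a contradiction. Subtracting $p\cdot x$, we may assume that $p=0$.

Let $l_m$ be the tangent plane of $u_m$ at $y_m$, and set $v_m=u_m-l_m$. Then
$$\eps_m:=\max_R|v_m-u|\to0 .$$
For large $m$, $v_m$ is positive on the top of $R$ and negative on the bottom. By Lemma \ref{comp}, the set $\{v_m<0\}\cap R$ has a component $T_m$ which has $y_m$ in its closure, misses the bottom of $R$, and meets $\p R$. It must meet a lateral side. After passing to a subsequence and reflecting if necessary, this is the side $x_1=2s$. Let $x^*$ be the point on $\{x_1=s\}$ given by \eqref{good}, and let $q=\nabla u(x^*)$.

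\medskip

\emph{Step 2: the barrier.} We have $q\in\overline N$ and $q\cdot e_2>0$, and $0$ is not an endpoint of $S$. So the open segment $(0,q)$ lies in $N$. Choose $\theta\in(0,1)$ and $\kappa>0$ with $\overline{\mathcal B}_{2\kappa}(\theta q)\subset N\setminus\Q$. By (a) there is $k>0$ such that, for large $m$,
\begin{equation}\label{sub}
\tr\big(D^2F_m\,(k\,q\otimes q-e_1\otimes e_1)\big)>0\quad\text{in }\mathcal B_{2\kappa}(\theta q).
\end{equation}
In the affine coordinates $\tau=x_1-s$ and $\sigma=q\cdot(x-x^*)$, define
$$P=\{|\tau|\le r,\ |\sigma|\le r\},\qquad w=\theta\sigma+\frac\eta r\,(k\sigma^2-\tau^2).$$
Here $\eta>0$ is fixed so that
$$2\eta(k|q|+1)<\kappa,\qquad \eta(k+1)\le\min\{\theta,1-\theta\}.$$
The first condition gives $\nabla w\in\mathcal B_\kappa(\theta q)$ in $P$, and in particular $\p_2w>0$. The second gives $\sigma^+-w\ge\eta(|\sigma|+\tau^2/r)$ in $P$. By \eqref{good} we can now fix $r$ so small that $P\subset R\cap\{x_1>s/2\}$ and $|u-\sigma|\le\eta r/2$ in $P$. Then
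\begin{equation}\label{gap}
u^+-w\ge\eta r/2\ \text{ on }\p P,\qquad (u^+-w)(x^*)=0 .
\end{equation}
The parallelogram $P$ has two vertical sides. We have $u\ge r/2$ on its top and $u\le-r/2$ on its bottom.

\medskip

\emph{Step 3: the comparison.} Let $m$ be large. Since $u$ is monotone, $v_m>0$ on the part of $R$ directly above $P$, and $v_m<0$ on the part directly below $P$. The latter part is connected and contains the bottom of $P$ and a piece of the bottom of $R$. So $T_m$ avoids both parts. Since $T_m$ is path connected and crosses the strip $\{|\tau|\le r\}$, it contains a path $\gamma\subset P$ joining the vertical sides of $P$.

Let $U$ be the component of $\{v_m<0\}\cap P$ that contains the bottom of $P$. It is disjoint from $T_m$, and $v_m=0$ on $\overline U\setminus U$. Hence $\gamma\cap\overline U=\emptyset$, and the function
$$\tilde v_m=\begin{cases}0&\text{in }U,\\ v_m&\text{in }P\setminus U\end{cases}$$
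is continuous. A point of $P$ at which $u<-\eps_m$ belongs to $U$, because $v_m<0$ on the vertical segment below it. Thus $u\ge-\eps_m$ in $P\setminus U$, while $u<\eps_m$ in $U$. It follows that $|\tilde v_m-u^+|\le2\eps_m$ in $P$. By \eqref{gap}, the minimum of $\tilde v_m-w$ over $P$ is attained at an interior point $z$.

Suppose that $z\notin\overline U$. Then $v_m-w$ has a local minimum at $z$, so
$$\nabla u_m(z)=\nabla w(z)+\nabla l_m\in\mathcal B_{2\kappa}(\theta q),\qquad D^2u_m(z)\ge\frac{2\eta}r(k\,q\otimes q-e_1\otimes e_1).$$
In view of \eqref{sub}, this contradicts \eqref{EL}.

Suppose that $z\in\overline U$. Go from the bottom of $P$ to $z$ without meeting $\gamma$, first within $U$ and then along a short segment. Continue vertically to the top of $P$. In a parallelogram, a path from the bottom to the top meets every path that joins the other two sides. So there is a point $z'\in\gamma$ vertically above $z$. But then
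$$\tilde v_m(z')=v_m(z')<0=\tilde v_m(z),\qquad w(z')>w(z),$$
which contradicts the minimality of $z$. \qed

\subsection{The proof of Theorem \ref{main}.}
Since $\nabla u$ is discontinuous at $0$, Proposition \ref{circle} applies for some $d>0$. Letting $\eps\to0$, we obtain a subsequence and radii $\rho_m\to0$ such that the curves $\Gamma_m=\nabla u_m(\p B_{\rho_m})$ converge in the Hausdorff distance to a connected subset of $\p N$ of diameter at least $d$. This set contains a nondegenerate interval $J$ of a side $S$.

The map $\nabla u_m$ is not constant on $\p B_{\rho_m}$, but it is constant on every arc where $D^2u_m=0$. So its values at the points of the circle where $D^2u_m\ne0$ are dense in $\Gamma_m$. Every point of $J$ is therefore a limit slope, and Proposition \ref{side} shows that the required segment exists for the side $S$.

For the last assertion, let $y$ be the first point of the segment on $\p\Omega$, and let $\nu$ be the inner normal to $S$. For any admissible $v$, the function $v-p_i\cdot x$ is nondecreasing in the direction $\nu$. By \eqref{segment}, so is $v-u$ on $[x_0,y]$, and it vanishes at $y$. Thus $u(x_0)=\overline\varphi(x_0)$ if $y-x_0$ points along $\nu$, and $u(x_0)=\underline\varphi(x_0)$ otherwise. \qed

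\section{The proof of Theorem \ref{second}}

Take $x_0=0$ and a small $\eps>0$, and consider the convex open set
$$N'=\{p\in N:\ \dist(p,\p N)>2\eps\}.$$
By \eqref{mass}, a subsequence of $|\det D^2u_m|\,dx$ converges weakly to a Radon measure $\mu$ on $\Omega$. Choose $r<\eps$ with $\mu(\overline B_r\setminus\{0\})<|N'|$. Proposition \ref{circle}, with $r$ in place of $\eps$, gives $\delta>0$ and radii $\rho_m\in(\delta,r)$. It suffices to show that $\nabla u(y)\notin N'$ at every point of differentiability $y\in B_\delta\setminus\{0\}$.

Apply Proposition \ref{circle} again, with $|y|/2$ in place of $\eps$, to get radii $\rho_m'\in(\delta',|y|/2)$. The annuli $A_m=\{\rho_m'<|x|<\rho_m\}$ contain a fixed neighborhood of $y$ and lie in a fixed compact subset of $\overline B_r\setminus\{0\}$. For large $m$,
$$\nabla u_m(\p A_m)\cap N'=\emptyset,\qquad\int_{A_m}|\det D^2u_m|\,dx<|N'| .$$
Let $D_m=A_m\cap\{\nabla u_m\in N'\}$. By the first relation, the Brouwer degree of $\nabla u_m$ on $A_m$ takes a constant integer value $j$ on $N'$, and $\int_{D_m}\det D^2u_m=j|N'|$. By the second relation, $j=0$. Now \eqref{qr} gives $D^2u_m=0$ in $D_m$. So $\nabla u_m$ is a constant of $N'$ on the closure of any component of $D_m$, whereas $\nabla u_m\notin N'$ on its boundary. Hence $D_m$ is empty, and (d) gives $\nabla u(y)\notin N'$.

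This proves the first assertion. It follows that $H(\nabla u)$ has a limit at every point of $\Omega$, and these limits define the continuous representative. \qed

\section{The proof of Theorem \ref{third}}

Comparison with affine functions gives $\det D^2u\le0$, and comparison with translates gives \eqref{diam} for $u$. The field $W=\nabla F(\nabla u)$ is divergence free. It is therefore the rotated gradient of a function $\psi$, and
$$\det D^2\psi=\det DW=\det D^2F(\nabla u)\,\det D^2u\le0 .$$
Let $a,b\geq 0$ be the eigenvalues of $D^2F(\nabla u)$. Where $\nabla u\in O_k$, \eqref{qr} gives $|D^2u|^2\le2k^2|\det DW|$. Where $\nabla u\in V_k$, the equation $au_{11}+bu_{22}=0$ in an eigenbasis gives
$$|DW|^2=(a^2+b^2)u_{12}^2-2ab\,u_{11}u_{22}\le2k^2|\det D^2u| .$$
Fix $x_0\in B_{1/2}$. Applying Lemma \ref{det} to $u$ and $\psi$, we bound
$$g=|D^2u|\,\chi_{O_k}(\nabla u)+|DW|\,\chi_{V_k}(\nabla u)$$
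in $L^2(B_{1/4}(x_0))$ in terms of $k$, $M$ and $\|\nabla F\|_{L^\infty(\mathcal B_M)}$.

Given $\eps>0$, remove from $\overline{\mathcal B}_M$ open balls centered at the uncovered points, whose diameters add up to less than $\eps$. Call the remaining compact set $K$. There are $k$ and $0<\eta<\eps/2$ such that each closed ball of radius $\eta$ centered in $K$ lies in $O_k$ or in $V_k$.

If the curve $\nabla u(\p B_\rho(x_0))$ has diameter greater than $\eps$, it meets $K$. It then contains an arc in one of these balls, running from the center to the boundary. Along this arc $\nabla u$ changes by $\eta$, and $W$ changes by at least $\omega(\eta)/\eta$. So $\int_{\p B_\rho(x_0)}g$ is at least $\eta$ if the ball lies in $O_k$, and at least $\omega(\eta)/\eta$ if it lies in $V_k$. By Lemma \ref{CL} this cannot happen for all $\rho\in(\delta,1/4)$, where $\delta>0$ depends only on $\eps$ and the data listed in the theorem. From \eqref{diam} we conclude that $\diam\nabla u(B_\delta(x_0))\le\eps$. \qed

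\end{document}
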